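\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Non-vanishing at the special point]{More than half of the Hecke--Maass $L$-functions do not vanish at the special point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_j$ run over the even, or the odd, Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$, with spectral parameters $t_j$. We prove unconditionally that $L(\frac12+it_j,u_j)\neq0$ for a proportion at least $49/97$ of them. The best previous proportions were $2/\pi^2$, and $1/2$ on the Generalized Riemann Hypothesis. The main step is an asymptotic formula for the second moment twisted by a Dirichlet polynomial almost as long as the conductor. We also exceed the conditional proportions in every spectral window of power length.
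\end{abstract}

\maketitle

\section{Introduction}

Let $u_j$ be the Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$, with Laplace eigenvalues $\frac14+t_j^2$, $t_j>0$, and Hecke eigenvalues $\lambda_j(n)$. We ask how often the special value
\[
L_j=L(s_j,u_j),\qquad s_j=\tfrac12+it_j,
\]
is non-zero. At this point the analytic conductor drops from $t_j^2$ to $t_j$. The mollifier method leads to the mean square
\begin{equation}\label{intro}
\sum_j\omega_j\,e^{-(t_j-T)^2/\Pi^2}\,|L_j|^2\bigg|\sum_{m\le M}\frac{x_m\lambda_j(m)}{m^{s_j}}\bigg|^2,\qquad \omega_j=\frac{2}{L(1,\operatorname{sym}^2u_j)},
\end{equation}
which one wants to evaluate with $M$ as large as possible.

Non-vanishing at $s_j$ first arose, for Rankin--Selberg convolutions, in the deformation theory of Phillips and Sarnak \cite{PS}, and was studied by Deshouillers and Iwaniec \cite{DI} and Luo \cite{L}. For $L_j$ itself, Xu \cite{X} obtained an unspecified positive proportion. Recently Qi \cite{Q} evaluated \eqref{intro} for $M\le\min(\Pi,T^{1/2})^{1-\eps}$ and deduced the proportion $2/\pi^2=0.202\ldots$ among the forms of either parity. Assuming the Generalized Riemann Hypothesis (GRH), he raised this to $1/2$ by computing the one-level density. We remove the restriction $M\le T^{1/2}$, and go beyond $1/2$ with no hypothesis.

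Fix a sign $\sigma$, and let $\mathcal B$ index the even forms if $\sigma=1$ and the odd forms if $\sigma=-1$. Fix $0<\kappa<1$, let $\Pi\asymp T^\kappa$, and put
\[
h(t)=e^{-(t-T)^2/\Pi^2},\qquad \av{a}=\frac{\pi^{3/2}}{\Pi T}\sum_{j\in\mathcal B}\omega_jh(t_j)a_j .
\]

\begin{theorem}\label{thm1}
Let $M=\Pi^\theta$ with $0<\theta<1$ fixed, and let $A_j=\sum_{m\le M}x_m\lambda_j(m)m^{-s_j}$ with arbitrary coefficients $x_m\ll_\eps m^\eps$. Then
\[
\av{|LA|^2}=\sum_{da,\,db\le M}\frac{x_{da}\overline{x_{db}}}{dab}\Big(\log\frac{T}{ab}+\gamma\Big)+O_\eps\big(T^\eps(M/\Pi)^{1/2}\big),
\]
where $\gamma=\gamma(T,\Pi,\sigma)$ is bounded.
\end{theorem}

For $M\le T^{1/2-\eps}$ this follows from \cite{Q}. Our principal result is the following application.

\begin{theorem}\label{thm2}
For either parity we have
\[
\liminf_{T\to\infty}\frac{\#\{j\in\mathcal B:\ t_j\le T,\ L(\frac12+it_j,u_j)\ne0\}}{\#\{j\in\mathcal B:\ t_j\le T\}}\ge\frac{49}{97}=0.5051\ldots.
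\]
\end{theorem}

The argument also applies in short windows.

\begin{theorem}\label{thm3}
For either parity and any fixed $0<\kappa<1$ we have
\[
\liminf_{T\to\infty}\frac{\#\{j\in\mathcal B:\ |t_j-T|\le T^\kappa,\ L(\frac12+it_j,u_j)\ne0\}}{\#\{j\in\mathcal B:\ |t_j-T|\le T^\kappa\}}\ge\frac{49\kappa}{49+48\kappa}.
\]
\end{theorem}

Here Qi obtained $\frac6{\pi^2}\min\{\frac13,\frac\kappa{1+\kappa}\}$ unconditionally, and $\min\{\frac\kappa{1+\kappa},\frac{3\kappa-1}{3\kappa}\}$ on GRH. Theorem \ref{thm3} is stronger than both for every $\kappa$. The true proportion is expected to be $1$, and this remains open.

\subsection{Comparison with earlier work}

We share with \cite{Q} the use of the Kuznetsov formula and the integral representation of its Bessel transforms. After that there are three differences.

First, we write $L_j$ as a single long sum. The off-diagonal terms then involve the function $\sum_n n^{-1/2}e(n\xi)$, and only its singularities at the integers contribute. In the second moment, two singularities together give part of the main term. A single singularity gives a term of trivial size $T^{-1/2}$ or more, which would restrict $M$ to $T^{1/2}$. We find cancellation in its sum over the moduli by choosing a cutoff whose Mellin transform has a double zero. Prescribing such zeros is a familiar device; see, for example, Young \cite{Y}.

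Second, a mollifier of the shape in \eqref{intro} lacks the terms $p^{-2s_j}$ of the inverse Euler product, and so loses a factor $\zeta(2)$. We restore these terms at the small primes, which requires more general twists. Their analogues for $\Gamma_1(q)$ appear in the mollifier of Djankovi\'c \cite{Dj}. These two steps give the proportion $1/2$.

Third, we apply Cauchy's inequality to the real part of the mollified value $Z_j$. This amounts to using the two-piece mollifier of Soundararajan \cite{S} and Michel and VanderKam \cite{MV}. We cannot evaluate the resulting cross term $\av{Z^2}$. Instead we bound the mean square of $\im Z_j$ from below, by correlating it with a sum over primes. This needs the first moment with twists of length almost $\Pi^{9/7}$, which we reduce by reciprocity to the Kloosterman fractions of Duke, Friedlander and Iwaniec \cite{DFI}. Off-diagonal main terms and Kloosterman fractions were used to lengthen Dirichlet polynomials by Bettin, Chandee and Radziwi\l\l\ \cite{BCR} for $\zeta(s)$, and by Bui, Pratt, Robles and Zaharescu \cite{BPRZ} for Dirichlet $L$-functions.

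\begin{remark}
The letter $\delta$ denotes a fixed positive number, and $\eps$ a sufficiently small one that need not be the same at each occurrence. A quantity is \emph{negligible} if it is $O(T^{-C})$ with $C$ as large as we please. We freely use Weil's bound for Kloosterman sums and the bound $|\lambda_j(n)|\le\tau(n)n^{7/64}$ of Kim and Sarnak \cite{KS}.
\end{remark}

\section{Initial manipulations}

A \emph{twist} is a pair $(\alpha,\beta)$ of positive rationals such that $m=\alpha\beta$ is an integer. We attach to it the function
\[
\chi_{\alpha,\beta}(j)=\lambda_j(m)(\alpha/\beta)^{-it_j}.
\]
Thus $\chi_{n,1}=\lambda_j(n)n^{-it_j}$, $\chi_{n,1/n}=n^{-2it_j}$ and $\overline{\chi_{\alpha,\beta}}=\chi_{\beta,\alpha}$. The Hecke relation reads
\begin{equation}\label{hecke}
\chi_{\alpha,\beta}\,\chi_{\alpha',\beta'}=\sum_{d\mid(\alpha\beta,\,\alpha'\beta')}\chi_{\alpha\alpha'/d,\,\beta\beta'/d}.
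\end{equation}

Put $\rho=(\log T)/\Pi$ and
\[
g(r)=\frac1{\pi^2}\int_{\mathbb R}th(t)e^{2itr}\,dt=\pi^{-3/2}\Pi\,(T+i\Pi^2r)\,e^{2iTr-\Pi^2r^2}.
\]
Then $g(r)\ll g(0)$, and $g(r)$ is negligible for $|r|\ge\rho$. Repeated integration by parts shows that
\begin{equation}\label{osc}
\int_{-\rho}^\rho g(r)f(r)\,dr\ \text{ is negligible if }\ f^{(k)}\ll_kT^{O(1)+(1-\delta)k}\ \text{ for all }k\ge0.
\end{equation}
Write $\eta_t(n)=\sum_{ab=n}(a/b)^{it}$. In the next two lemmas all parameters lie between $T^{-O(1)}$ and $T^{O(1)}$, and the sums over $c$ are truncated at a sufficiently large power of $T$.

\begin{lemma}[Kuznetsov formula]\label{kuz}
Up to a negligible error,
\begin{multline*}
g(0)\av{\lambda(a)\lambda(b)y^{-2it}}=\one_{a=b}\,g(-\log y)+K^++\sigma K^-\\
-\frac{1+\sigma}\pi\int_{\mathbb R}\frac{\eta_t(a)\eta_t(b)y^{-2it}}{|\zeta(1+2it)|^2}h(t)\,dt,
\end{multline*}
where
\[
K^\pm=2\sum_c\frac{S(a,\pm b;c)}c\int_{-\rho}^\rho g(r)\cos\Big(\frac{2\pi\sqrt{ab}}c\big(ye^r\pm y^{-1}e^{-r}\big)\Big)dr.
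\]
\end{lemma}

\begin{proof}
This is standard; see \cite{K} and \cite[Sections 2 and 4]{Q}. Apply the Kuznetsov formulae of both signs to $h(t)y^{-2it}+h(-t)y^{2it}$, and take half their sum or difference. A contour shift bounds the Bessel transforms $H^\pm(x)$ by $T^{O(1)}x^{4/5}$ for $x\le1$, which justifies the truncation. The Mehler--Sonine integrals give
\[
H^+(x)=2\int_{\mathbb R}G(r)\cos(x\cosh r)\,dr,\qquad H^-(x)=2\int_{\mathbb R}G(r)\cos(x\sinh r)\,dr,
\]
and the diagonal term is $G(0)$. Here $G(r)=g(r-\log y)+g(-r-\log y)$, once $\tanh\pi t$ has been replaced by $1$ at a negligible cost.
\end{proof}

\begin{lemma}\label{three}
Let $(\alpha,\beta)$ be a twist and $m=\alpha\beta$. Up to a negligible error,
\[
g(0)\av{\chi_{n_1,1}\,\chi_{1,n_2}\,\chi_{\alpha,\beta}}=\sum_{\substack{d\mid(m,n_2)\\ d^2n_1=mn_2}}g\Big(\log\frac d\alpha\Big)+\mathcal O^++\sigma\mathcal O^--\mathcal C,
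\]
where
\begin{align*}
\mathcal O^\pm&=2\sum_c\frac1c\int_{-\rho}^\rho g(r)\re\!\!\sum_{\substack{x_1,x_2\bmod c\\ x_1x_2\equiv m}}\!\!e\Big(\frac{n_1(x_1+\alpha e^r)\pm n_2(x_2+\beta e^{-r})}c\Big)dr,\\
\mathcal C&=\frac{1+\sigma}\pi\int_{\mathbb R}\frac{\eta_t(n_1)\eta_t(n_2)\eta_t(m)}{|\zeta(1+2it)|^2}\Big(\frac{\alpha n_1}{\beta n_2}\Big)^{-it}h(t)\,dt.
\end{align*}
\end{lemma}

\begin{proof}
Expand $\lambda_j(n_2)\lambda_j(m)$ and apply Lemma \ref{kuz} with $a=n_1$, $b=mn_2/d^2$ and $y^2=\alpha n_1/(\beta n_2)$. Writing the modulus as $c/d$, we meet the Selberg--Kuznetsov sum
\[
\sum_{d\mid(m,n_2,c)}d\,S\Big(n_1,\pm\frac{mn_2}{d^2};\frac cd\Big)=\sum_{\substack{x_1,x_2\bmod c\\ x_1x_2\equiv m}}e\Big(\frac{n_1x_1\pm n_2x_2}c\Big).
\]
This identity follows on sorting the right side by $d=(x_1,c)$. Both sides are real, and the lemma follows.
\end{proof}

Taking $n_1=n_2=1$ and using \eqref{osc}, we find for $\alpha,\beta\le\Pi$, with $\alpha$ of bounded denominator, that
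\begin{equation}\label{zeroth}
\av{\chi_{\alpha,\beta}}=\one_{\alpha=\beta=1}+O(T^{-1+\eps}).
\end{equation}

Fix a real, smooth, compactly supported function $V$ on $[0,\infty)$ which equals $1$ near $0$, and whose Mellin transform satisfies $\widetilde V(\frac12)=\widetilde V'(\frac12)=0$. The only pole of $\widetilde V(s)$ is at $s=0$. For $X\ge T^{1+\delta}$ and $T/2\le t_j,t\le2T$ we have, up to negligible errors,
\begin{equation}\label{long}
\sum_n\frac{\lambda_j(n)}{n^{s_j}}V\Big(\frac nX\Big)=L_j,\qquad\sum_n\frac{\eta_t(n)}{n^{1/2+it}}V\Big(\frac nX\Big)=\zeta(\tfrac12)\zeta(\tfrac12+2it).
\end{equation}
To see this, use Mellin inversion and shift to $\re s=-C$, where the functional equation gives $L(s_j+s,u_j)\ll T^C(1+|s|)^{2C}$. In the second sum the pole at $s=\frac12$ is cancelled by $\widetilde V$, and the residue at $s=\frac12-2it$ is negligible.

For $X>0$ define
\[
F_X(\xi)=\sum_{n\ge1}\frac{e(n\xi)}{\sqrt n}V\Big(\frac nX\Big),\quad\phi(\xi)=\int_0^\infty\frac{e(x\xi)}{\sqrt x}V(x)\,dx,\quad\Phi_X(\xi)=\sqrt X\,\phi(X\xi).
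\]
Then $\phi(-\xi)=\overline{\phi(\xi)}$ and $\phi(\xi)\ll|\xi|$. As $\xi\to+\infty$, the difference $\phi(\xi)-e(1/8)(2\xi)^{-1/2}$ decays rapidly with all its derivatives. Hence, uniformly in $X$,
\begin{equation}\label{Phi}
\Phi_X^{(k)}(\xi)\ll_k|\xi|^{-1/2-k}.
\end{equation}
We remove the singular part of $F_X$ by setting
\[
F_X^\circ(\vartheta,\xi)=F_X(\vartheta+\xi)-\one_{\vartheta\in\mathbb Z}\,\Phi_X(\xi).
\]

\begin{lemma}[Poisson summation]\label{poisson}
For $k\ge1$ we have
\[
F_X^{(k)}(\xi)=\sum_{l\in\mathbb Z}\Phi_X^{(k)}(\xi+l).
\]
For $k\ge0$ and $|\xi|\le\frac12$ we have, uniformly in $X$,
\[
\partial_\xi^kF_X^\circ(\vartheta,\xi)\ll_k\begin{cases}1&\text{if }\vartheta\in\mathbb Z,\\ \|\vartheta+\xi\|^{-1/2-k}&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The identity is Poisson's formula, and its right side converges absolutely by \eqref{Phi}. It shows that the derivatives of $F_X-\Phi_X$ of each order $k\ge1$ are bounded on $[-\frac12,\frac12]$. The integral of $F_X-\Phi_X$ over this interval is bounded, so the function itself is too. Both estimates now follow from \eqref{Phi}.
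\end{proof}

The double zero of $\widetilde V$ is used in the next lemma.

\begin{lemma}[Summation over the moduli]\label{moduli}
Let $a_c$ be a periodic sequence with $|a_c|\le1$ and mean $a$, and put $D(y)=\sum_{c\le y}a_c-ay$. For real $\xi\ne0$ and $\nu\ll1$ we have
\[
\sum_{c\ge1}\frac{a_c}c\,\Phi_X\Big(\frac\xi c\Big)e\Big(\frac\nu c\Big)\ll|\xi|^{-1/2}\bigg(1+\int_1^\infty|D(y)|\frac{dy}{y^{3/2}}\bigg).
\]
\end{lemma}

\begin{proof}
Let $f(y)=y^{-1}\Phi_X(\xi/y)$. By \eqref{Phi}, both $f(y)$ and $yf'(y)$ are $O(|\xi y|^{-1/2})$. So we may replace $e(\nu/c)=1+O(1/c)$ by $1$. For $-1<\re s<\frac12$ we have
\[
\int_0^\infty\phi(v)v^{s-1}dv=(2\pi)^{-s}e^{\pi is/2}\,\Gamma(s)\widetilde V(\tfrac12-s),
\]
and this vanishes at $s=0$. Therefore $\int_1^\infty f=-\int_0^1f\ll|\xi|^{-1/2}$. Partial summation gives
\[
\sum_ca_cf(c)=af(1)+a\int_1^\infty f(y)\,dy-\int_1^\infty D(y)f'(y)\,dy,
\]
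which proves the lemma.
\end{proof}

Since $\Phi_X(\xi)\ll X^{3/2}|\xi|$, a truncated sum over $c$ containing a factor $c^{-1}\Phi_X(\xi/c)$ can be extended to infinity at a negligible cost. We do so below without comment.

\section{Main propositions}

We evaluate the second and first moments against a single twist. Implied constants may depend on the denominators that are assumed to be bounded.

\begin{proposition}\label{prop1}
Let $(\alpha,\beta)$ be a twist such that $\alpha$ and $\beta$ have bounded denominators and are at most $\Pi^{1-\delta}$. Then
\[
\av{|L|^2\chi_{\alpha,\beta}}=\frac{\one_{\alpha,\beta\in\mathbb N}}{\sqrt{\alpha\beta}}\Big(\log\frac T{\alpha\beta}+\gamma\Big)+O\bigg(\frac{T^\eps}{\sqrt\Pi}\Big(\frac1{\sqrt\alpha}+\frac1{\sqrt\beta}\Big)\bigg),
\]
where $\gamma$ is bounded and independent of $\alpha$ and $\beta$.
\end{proposition}

\begin{proof}
Put $Y=T^2$ and $m=\alpha\beta$. Represent $L_j$ by \eqref{long} with $X=Y/\alpha$, represent $\overline{L_j}$ with $X=Y/\beta$, and apply Lemma \ref{three}. By \eqref{long}, the mean square bound for $\zeta(\frac12+it)$ and $1/\zeta(1+2it)\ll\log t$, the terms $\mathcal C$ add up to $O(T^{1+\eps})$. This is acceptable after division by $g(0)$.

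In the diagonal terms, $d\ne\alpha$ implies $|\log(d/\alpha)|\gg1/\alpha$, and such terms are negligible. If $d=\alpha$, then $\alpha,\beta\in\mathbb N$ and $(n_1,n_2)=(\beta n,\alpha n)$ for some $n$. So the diagonal contributes
\begin{equation}\label{diag}
g(0)\frac{\one_{\alpha,\beta\in\mathbb N}}{\sqrt m}\sum_n\frac{V(mn/Y)^2}n=g(0)\frac{\one_{\alpha,\beta\in\mathbb N}}{\sqrt m}\Big(\log\frac Ym+c_V\Big),
\end{equation}
up to a negligible error, where $c_V$ depends only on $V$.

The terms $\mathcal O^\pm$ add up to
\begin{equation}\label{off}
2\sum_c\frac1c\int_{-\rho}^\rho g(r)\re\sum_{x_1x_2\equiv m\,(c)}F_{Y/\alpha}(\vartheta_1+\xi_1)\,F_{Y/\beta}\big(\pm(\vartheta_2+\xi_2)\big)\,dr,
\end{equation}
where
\[
\vartheta_1=\frac{x_1+\alpha}c,\quad\vartheta_2=\frac{x_2+\beta}c,\quad\xi_1=\frac{\alpha(e^r-1)}c,\quad\xi_2=\frac{\beta(e^{-r}-1)}c.
\]
The minus sign simply conjugates the second factor. Split each factor into its regular part $F^\circ(\vartheta_i,\xi_i)$ and its singular part $\one_{\vartheta_i\in\mathbb Z}\Phi(\xi_i)$.

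\smallskip
\noindent\emph{Case 1: two regular parts.} We have $\xi_i=o(1/c)$, and $\|\vartheta_i\|\gg1/c$ unless $\vartheta_i\in\mathbb Z$. By Lemma \ref{poisson}, the $k$-th derivative in $r$ of each regular part is $O_k(c^{1/2}\Pi^k)$. This case is negligible by \eqref{osc}.

\smallskip
\noindent\emph{Case 2: two singular parts.} This occurs only if $\alpha,\beta\in\mathbb N$, and then exactly once for each $c$, at $(x_1,x_2)=(-\alpha,-\beta)$. The contribution to \eqref{off} is $m^{-1/2}\mathcal N^\pm$, where, with $\xi=Y|e^r-1|$,
\[
\mathcal N^\pm=2\int_{-\rho}^\rho g(r)\,\frac Y\xi\sum_{c\ge1}\Psi_r^\pm\Big(\frac c\xi\Big)dr,\qquad\Psi_r^\pm(v)=\frac1v\re\bigg(\phi\Big(\frac1v\Big)\phi\Big(\frac{\mp e^{-r}}v\Big)\bigg).
\]
Note that $\mathcal N^\pm$ does not depend on $\alpha$ or $\beta$. The function $\Psi_r^\pm$ is smooth on $[0,\infty)$, and it and its derivatives in $v$ and $r$ are $O((1+v)^{-3})$. Moreover $\Psi_r^+(0)=e^{r/2}/2$ and $\Psi_r^-(0)=0$. By the Euler--Maclaurin formula for $\xi\ge1$, and trivially for $\xi<1$,
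\[
\frac Y\xi\sum_{c\ge1}\Psi_r^\pm\Big(\frac c\xi\Big)=Y\int_0^\infty\Psi_r^\pm(v)\,dv-\frac{\Psi_r^\pm(0)}{2|e^r-1|}\one_{|r|\ge1/Y}+O\Big(\frac Y{1+Y^2r^2}\Big).
\]
The first term is negligible after integration, by \eqref{osc}, and the last contributes $O(g(0))$. Hence $\mathcal N^-\ll g(0)$, and
\[
\mathcal N^+=-\frac12\int_{1/Y\le|r|\le\rho}g(r)\frac{dr}{|r|}+O(g(0))=-g(0)\Big(\log\frac YT+O(1)\Big).
\]
In the last step we used $g(r)=g(0)(1+O(T|r|))$ for $|r|\le1/T$, and one integration by parts for $|r|>1/T$. Together with \eqref{diag} this gives the main term.

\smallskip
\noindent\emph{Case 3: one singular part.} By symmetry let it be the first, so that $\alpha\in\mathbb N$ and $x_1\equiv-\alpha$. The congruence $x_1x_2\equiv m$ says that $\alpha\vartheta_2\in\mathbb Z$. Since $\int_{-\rho}^\rho|r|^{-1/2}dr\ll\rho^{1/2}$, it suffices to prove, for $0<|r|\le\rho$ and $X=Y/\beta$, that
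\begin{equation}\label{case3}
\mathcal S:=\sum_{c\ge1}\frac{\Phi_{Y/\alpha}(\xi_1)}c\sum_{\substack{\vartheta\bmod1\\ \alpha\vartheta\equiv0,\ c\vartheta\equiv\beta}}F_X^\circ(\vartheta,\xi_2)\ll\frac{T^\eps}{\sqrt{\alpha|r|}}.
\end{equation}

Write $\beta=a/b$ in lowest terms, so that $b\mid\alpha$. The exact denominator of $\vartheta$ has the form $bd$ with $d\mid c$ and $d\mid\alpha/b$. Putting $c=d\ell$, we obtain
\[
\mathcal S=\sum_{d\mid\alpha/b}\frac1d\sum_{(\ell,b)=1}\frac1\ell\,\Phi_{Y/\alpha}\Big(\frac{\alpha(e^r-1)}{d\ell}\Big)G_{d,\ell}\Big(\frac{\beta(e^{-r}-1)}{d\ell}\Big),
\]
where
\[
G_{d,\ell}(\xi)=\sum_{\substack{v\bmod bd,\ (v,d)=1\\ v\ell\equiv a\,(b)}}F_X^\circ\Big(\frac v{bd},\xi\Big)
\]
depends only on the class of $\ell$ modulo $b$. Directly from the definitions, for $(v_0,b)=1$,
\[
\sum_{\substack{v\bmod bn\\ v\equiv v_0\,(b)}}F_X^\circ\Big(\frac v{bn},\xi\Big)=\sqrt n\,F_{X/n}^\circ\Big(\frac{v_0}b,n\xi\Big).
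\]
M\"obius inversion therefore gives
\[
G_{d,\ell}(\xi)=\sum_{\substack{fn=d\\ (f,b)=1}}\mu(f)\sqrt n\,F_{X/n}^\circ\Big(\frac{a\overline{f\ell}}b,n\xi\Big).
\]
As $b$ is bounded and $d\xi_2=o(1/\ell)$, Lemma \ref{poisson} yields
\[
G_{d,\ell}(0)\ll\tau(d)\sqrt d,\qquad G_{d,\ell}(\xi_2)-G_{d,\ell}(0)\ll\tau(d)\sqrt d\,/\ell.
\]
We estimate the contribution of the difference by \eqref{Phi}. To $G_{d,\ell}(0)$ we apply Lemma \ref{moduli} in each class of $\ell$ modulo $b$, where $D(y)\ll1$. Each $d$ then contributes $O(\tau(d)(\alpha|r|)^{-1/2})$ to $\mathcal S$. This proves \eqref{case3}, and with it the proposition.
\end{proof}

In the first moment we need to allow $\alpha$ to exceed $\Pi$.

\begin{proposition}\label{prop2}
Let $(\alpha,\beta)$ be a twist with $\beta\le\Pi^{1-\delta}$ and with $\alpha$ of bounded denominator, and write
\[
\av{L\chi_{\alpha,\beta}}=\frac{\one_{\alpha=1}}{\sqrt\beta}+\mathcal E(\alpha,\beta).
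\]
If $\alpha\le\Pi$, then
\begin{equation}\label{indiv}
\mathcal E(\alpha,\beta)\ll T^\eps\,\Pi^{-1/2}\alpha^{-1/4}.
\end{equation}
If $\beta$ is fixed and $N\le\Pi^2$, then
\begin{equation}\label{meansq}
\bigg(\sum_{m\le N}\big|\mathcal E(m/\beta,\beta)\big|^2\bigg)^{1/2}\ll T^\eps\big(N^{1/4}\Pi^{-1/2}+N^{7/6}\Pi^{-3/2}\big).
\end{equation}
\end{proposition}

We shall meet the incomplete Kloosterman sums
\[
D(y;m,q)=\sum_{\substack{c\le y\\ (c,q)=1}}e\Big(\frac{m\overline c}q\Big)-\frac yqS(m,0;q).
\]
Recall that $|S(m,0;q)|\le(m,q)$. Completion and Weil's bound give, uniformly in $m$,
\begin{equation}\label{PV}
D(y;m,q)\ll\min\big(y,\,q^{1/2+\eps}\big).
\end{equation}
We also need the following estimate, which is essentially \cite[Theorem 1]{DFI}.

\begin{lemma}\label{dfi}
For $0<|k|\ll Q$, $y\ge1$ and $|\gamma_n|\le1$ we have
\[
\sum_{q\asymp Q}\bigg|\sum_{\substack{n\le y\\ (n,q)=1}}\gamma_n\,e\Big(\frac{k\overline n}q\Big)\bigg|^2\ll(Qy)^\eps\big(Qy+y^3\big).
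\]
\end{lemma}

\begin{proof}
By reciprocity, $e(k\overline n/q)=e(-k\overline q/n)+O(1/n)$, and the error is acceptable. Open the square and apply \eqref{PV} modulo $nn'$. The sum over $q$ is $O(Q/\Delta+y^{1+\eps})$, where $\Delta$ is the denominator of $k/n-k/n'$. With $n_1=n/(n,k)$ and $n_1'=n'/(n',k)$ we have $\Delta\ge n_1n_1'/(n_1,n_1')^2$. Each $n_1$ arises from at most $\tau(|k|)$ values of $n$, so $\sum_{n,n'}1/\Delta\ll\tau(|k|)^2y^{1+\eps}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Use \eqref{long} with $X=T^2$, and Lemma \ref{three} with $n_2=1$. The diagonal gives the main term. As before, the terms $\mathcal C$ contribute $O(T^\eps/\Pi)$ to $\mathcal E$, which is acceptable in both estimates. In $\mathcal O^\pm$ the sum over $x_2$ vanishes unless $(x_1,c)=1$, so these terms add up to
\[
2\sum_c\frac1c\int_{-\rho}^\rho g(r)\re\sum_{\substack{x\bmod c\\ (x,c)=1}}F_X\Big(\frac{x+\alpha e^r}c\Big)e\Big(\pm\frac{m\overline x+\beta e^{-r}}c\Big)dr.
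\]
Let $H=\alpha\Pi^{\eps-1}$, so that $|\alpha e^r-\alpha|\le H/2$. By Lemma \ref{poisson} and \eqref{Phi}, the $k$-th derivative in $r$ of
\[
F_X\Big(\frac{x+\alpha e^r}c\Big)-\sum_{\substack{q\equiv-x\,(c)\\ |q-\alpha|\le H}}\Phi_X\Big(\frac{\alpha e^r-q}c\Big)
\]
is $O_k(T^{O(1)}(\alpha/H)^k)$. By \eqref{osc} we may therefore replace $F_X$ by the sum over $q$. For $x\equiv-q$, reciprocity gives
\[
\frac{m\overline x+\beta e^{-r}}c\equiv\frac{m\overline c}q+\frac\nu c\pmod1,\qquad\nu=\beta\Big(e^{-r}-\frac\alpha q\Big)\ll1.
\]
We sum over $c$ by Lemma \ref{moduli}, and use $\int_{-\rho}^\rho|\alpha e^r-q|^{-1/2}dr\ll(\rho/\alpha)^{1/2}$. The contribution to $\mathcal E(\alpha,\beta)$ is
\begin{equation}\label{EK}
\ll\frac{T^\eps}{\sqrt{\alpha\Pi}}\sum_{|q-\alpha|\le H}\mathcal K(m,q),\qquad\mathcal K(m,q)=1+\int_1^\infty|D(y;m,q)|\frac{dy}{y^{3/2}}.
\end{equation}
By \eqref{PV} we have $\mathcal K(m,q)\ll q^{1/4+\eps}$, and \eqref{indiv} follows.

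For \eqref{meansq} we may restrict to $N/2<m\le N$. Write $\beta=a/b$ in lowest terms, and sort the terms of \eqref{EK} by $k=bm-aq\ll N\Pi^{\eps-1}$. For fixed $k$ the variables $m$ and $q\asymp N$ determine each other; let $\|\cdot\|_2$ be the $\ell^2$-norm over these pairs. For $k=0$ we use $\|\mathcal K\|_2\ll N^{3/4+\eps}$.

Let $k\ne0$. Factor $b=b_1b_2$ with $b_1\mid q^\infty$ and $(b_2,q)=1$, and treat each of the boundedly many factorizations separately. For $(c,q)=1$ we have
\[
\frac{m\overline c}q\equiv\frac{bm\,\overline{b_2c}}{b_1q}\equiv\frac{a\,\overline{b_2c}}{b_1}+\frac{k\,\overline{b_2c}}{b_1q}\pmod1.
\]
So Lemma \ref{dfi} applies, with variable $b_2c$ and modulus $b_1q$. Since $(m,q)\mid k$, the term $yS(m,0;q)/q$ has norm $O(y|k|N^{-1/2})=O(T^\eps y)$. Together with \eqref{PV} this gives
\[
\|D(y;m,q)\|_2\ll T^\eps\min\big((Ny)^{1/2}+y^{3/2},\,N\big).
\]
Splitting the integral at $y=N^{2/3}$ and using Minkowski's inequality, we get $\|\mathcal K\|_2\ll T^\eps N^{2/3}$. The $\ell^2$-norm of \eqref{EK} is therefore
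\[
\ll\frac{T^\eps}{\sqrt{N\Pi}}\Big(N^{3/4}+\frac N\Pi\,N^{2/3}\Big),
\]
which is \eqref{meansq}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

By \eqref{hecke},
\begin{equation}\label{Asq}
|A|^2=\sum_{da,\,db\le M}\frac{x_{da}\overline{x_{db}}}{d\sqrt{ab}}\,\chi_{a,b}.
\end{equation}
Proposition \ref{prop1} gives the stated main term, with an error
\[
\ll\frac{T^\eps}{\sqrt\Pi}\sum_{d,a,b\le M}\frac1{d\sqrt{ab}}\Big(\frac1{\sqrt a}+\frac1{\sqrt b}\Big)\ll T^\eps\Big(\frac M\Pi\Big)^{1/2}.
\]
This proves the theorem.

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

Fix $\frac12<\theta<1$ and a large integer $z$. Put $M=\Pi^\theta$ and $P=\prod_{p\le z}p$. All terms $o(1)$ refer to $T\to\infty$ with $\theta$ and $z$ fixed.

\subsection{The small primes}

Define
\[
E_j=\prod_{p\le z}\Big(1-\frac{\lambda_j(p)}{p^{s_j}}+\frac1{p^{2s_j}}\Big),\qquad w_j=\sum_{l\mid P^z}\frac{\lambda_j(l^2)}l=\prod_{p\le z}\sum_{k=0}^z\frac{\lambda_j(p^{2k})}{p^k}.
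\]
The weight $w_j$ will serve to remove $\omega_j$. The complete sum over $k\ge0$ equals
\[
\frac{1+1/p}{(1+1/p)^2-\lambda_j(p)^2/p}\ge\frac23,
\]
and it converges uniformly in $p$ and $j$. So $w_j>0$ when $z$ is large. By \eqref{hecke} there are finite expansions
\[
wE=\sum c_1(\alpha_0,\beta_0)\chi_{\alpha_0,\beta_0},\qquad w|E|^2=\sum c_2(\alpha_0,\beta_0)\chi_{\alpha_0,\beta_0},
\]
over twists composed of primes $p\le z$. We claim that
\begin{equation}\label{local}
\sum_{\beta_0}\frac{c_1(1,\beta_0)}{\sqrt{\beta_0}}=1,\qquad\sum_{\alpha_0,\beta_0\in\mathbb N}\frac{c_2(\alpha_0,\beta_0)}{\sqrt{\alpha_0\beta_0}}=\frac{\varphi(P)}P.
\end{equation}

To see this, identify $\chi_{p^a,p^b}$ with the irreducible character of $\mathrm U(2)$ of highest weight $(a,-b)$. Then \eqref{hecke} is the Clebsch--Gordan rule on $\prod_{p\le z}\mathrm U(2)$. The function $w$ has Haar integral $1$, and $E$ becomes $\prod_p\det(1-p^{-1/2}g_p)$. Hence, with $\alpha,\beta$ running over the positive integers dividing $P^\infty$,
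\[
E^{-1}=\sum_\beta\frac{\overline{\chi_{1,\beta}}}{\sqrt\beta},\qquad|E|^{-2}=\sum_{\alpha,\beta}\frac{\chi_{\alpha,1}\chi_{1,\beta}}{\sqrt{\alpha\beta}}=\frac P{\varphi(P)}\sum_{\alpha,\beta}\frac{\overline{\chi_{\alpha,\beta}}}{\sqrt{\alpha\beta}}.
\]
Integrating these against $wE$ and $w|E|^2$, respectively, gives \eqref{local}.

\subsection{The mollified moments}

We have
\[
G(y):=\sum_{\substack{n\le y\\ (n,P)=1}}\frac{\mu^2(n)}n=\frac{\varphi(P)}{P\zeta_z}\log y+O_z(1),\qquad\zeta_z=\prod_{p>z}\Big(1-\frac1{p^2}\Big)^{-1}.
\]
As in Selberg's sieve, let $y_d=\mu(d)/G(M)$ if $d\le M$ and $(d,P)=1$, and $y_d=0$ otherwise. Put $x_m=\sum_l\mu(l)y_{ml}/l$. Then $x_m$ is supported on $m\le M$ coprime to $P$, where
\[
x_m=\frac{\mu(m)}{G(M)}\sum_{\substack{l\le M/m\\ (l,mP)=1}}\frac{\mu^2(l)}l.
\]
In particular $|x_m|\le1$, $x_1=1$, and for primes $z<p\le M$,
\begin{equation}\label{xp}
1+x_p=\frac{\log p}{\log M}+O_z\Big(\frac1p+\frac1{\log M}\Big).
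\end{equation}
M\"obius inversion and Mertens' estimate give $\sum_ax_{da}/a=y_d$ and
\[
\sum_a\frac{x_{da}\log a}a=\sum_n\frac{y_{dn}\Lambda(n)}n=-y_d\Big(\log\frac Md+O_z(\log\log T)\Big).
\]

Let $A_j=\sum_mx_m\lambda_j(m)m^{-s_j}$ and
\[
Z_j=L_jE_jA_j.
\]
If $(\alpha,\beta)$ is composed of primes exceeding $z$, then $\chi_{\alpha_0,\beta_0}\chi_{\alpha,\beta}=\chi_{\alpha_0\alpha,\beta_0\beta}$. So \eqref{indiv} and \eqref{local} give
\begin{equation}\label{M1}
\av{wZ}=1+O\big(T^\eps M^{1/4}\Pi^{-1/2}\big)=1+o(1).
\end{equation}
Similarly, by \eqref{Asq} and Proposition \ref{prop1},
\[
\av{w|Z|^2}=\sum_{\alpha_0,\beta_0\in\mathbb N}\frac{c_2(\alpha_0,\beta_0)}{\sqrt{\alpha_0\beta_0}}\sum_{d,a,b}\frac{x_{da}x_{db}}{dab}\Big(\log\frac T{ab\alpha_0\beta_0}+\gamma\Big)+o(1).
\]
The inner sum equals
\[
\sum_d\frac{y_d^2}d\Big(\log T+2\log\frac Md+O_z(\log\log T)\Big)=\frac{\log T+\log M}{G(M)}+o(1).
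\]
Using \eqref{local}, we conclude that
\begin{equation}\label{M2}
\av{w|Z|^2}=\zeta_z\Big(1+\frac1{\kappa\theta}\Big)+o(1).
\end{equation}

\subsection{The imaginary part}

In this subsection $p,p'$ run over the primes in $(z,\Pi^{2/7}]$. Put $f_p=(\log p)/\log\Pi$ and
\[
B_j=\sum_p\frac{f_p\lambda_j(p)}{p^{s_j}},\qquad\text{so that}\qquad\sum_p\frac{f_p^2}p=\frac2{49}+o(1).
\]
By \eqref{hecke},
\begin{equation}\label{mp}
\chi_{m,1}\chi_{1,p}=\chi_{m,p}+\one_{p\mid m}\chi_{m/p,1},\qquad\chi_{m,1}\chi_{p,1}=\chi_{mp,1}+\one_{p\mid m}\chi_{m,1/p}.
\end{equation}
Taking $m=p'$ and applying \eqref{zeroth}, we find that
\begin{equation}\label{BB}
\av{w|B|^2}=\frac2{49}+o(1),\qquad\av{wB^2}=o(1).
\end{equation}

Next apply \eqref{indiv} to $\av{wZ\overline B}$. Main terms arise in the first identity of \eqref{mp} only from $m=1$ and $m=p$, and the errors add up to $O(T^\eps\Pi^{1/7-1/4})$. By \eqref{local} and \eqref{xp},
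\begin{equation}\label{ZBbar}
\av{wZ\overline B}=\sum_p\frac{f_p(1+x_p)}p+o(1)=\frac2{49\theta}+o(1).
\end{equation}

In $\av{wZB}$ there are no main terms. The twists $\chi_{m,1/p}$ contribute $O(T^\eps\Pi^{-1/4})$ by \eqref{indiv}. The remaining twists are $(\alpha_0n,\beta_0)$ with $n=mp\le\Pi^{\theta+2/7}$, and they have coefficients $O(T^\eps n^{-1/2})$. By Cauchy's inequality and \eqref{meansq} they contribute
\[
\ll T^\eps\big(\Pi^{9/28-1/2}+\Pi^{7(\theta-1)/6}\big).
\]
Therefore
\begin{equation}\label{ZB}
\av{wZB}=o(1).
\end{equation}

Since $2\im Z\im B=\re(Z\overline B-ZB)$, the estimates \eqref{BB}--\eqref{ZB} give
\[
\av{w\im Z\im B}=\frac1{49\theta}+o(1),\qquad\av{w(\im B)^2}=\frac1{49}+o(1).
\]
Cauchy's inequality now shows that $\av{w(\im Z)^2}\ge\frac1{49}+o(1)$. We subtract this from \eqref{M2}. As $\re Z_j$ vanishes whenever $L_j$ does, \eqref{M1} and another application of Cauchy's inequality yield
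\begin{equation}\label{weighted}
\av{w\one_{L\ne0}}\ge\frac{\av{w\re Z}^2}{\av{w(\re Z)^2}}\ge\bigg(\zeta_z\Big(1+\frac1{\kappa\theta}\Big)-\frac1{49}\bigg)^{-1}+o(1).
\end{equation}

\subsection{Removing the weights}

Let $W_j=L(1,\operatorname{sym}^2u_j)/\zeta(2)$, so that $\omega_jW_j$ is constant. We show that $w_j$ approximates $W_j$ in mean square. This is a variant of the method of Kowalski and Michel \cite{KM}; non-negative approximations are used in a similar way by Wang and Wang \cite{WW}.

Add the formulae of Lemma \ref{kuz} for the two parities, with $y=1$. The term $K^-$ cancels. Put $x=4\pi\sqrt{ab}/c$. The integral in $K^+$ is negligible for $x\le\Pi T^{1-\eps}$, by \eqref{osc}, and is $O(g(0)x^{-1/2})$ by the second derivative test. Weil's bound then gives, for $a,b\le T^{O(1)}$,
\begin{equation}\label{orth}
\sum_{\text{all }j}\omega_jh(t_j)\lambda_j(a)\lambda_j(b)=2g(0)\one_{a=b}+O\big(T^\eps(\Pi+(ab)^{1/4})\big).
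\end{equation}

We have
\[
L(s,\operatorname{sym}^2u_j)=\zeta(2s)\sum_l\frac{\lambda_j(l^2)}{l^s}=\frac{\zeta(2s)}{\zeta(s)}\sum_n\frac{\lambda_j(n)^2}{n^s}.
\]
Iwaniec's bound $\sum_{n\le y}\lambda_j(n)^2\ll t_j^\eps y$ (see \cite[Theorem 8.3]{I}) shows that this entire function is $O(t_j^\eps)$ on $\re s=1+\eps$. By the functional equation it is $O(t_j^{1+3\eps}(1+|s|)^2)$ on $\re s=-\eps$. With $X=T\Pi^{1/2}$ and $t_j\le2T$, a contour shift gives
\[
W_j=\sum_l\frac{\lambda_j(l^2)v_l}l+O\big(T^\eps\Pi^{-1/2}\big),\qquad v_l=\frac1{\zeta(2)}\sum_d\frac1{d^2}V\Big(\frac{d^2l}X\Big).
\]
The $v_l$ are bounded, vanish unless $l\ll X$, and tend to $1$ for each fixed $l$. Every $l\le z$ divides $P^z$. So positivity and \eqref{orth} give
\[
\av{(W-w)^2}\le2\sum_l\frac{(v_l-\one_{l\mid P^z})^2}{l^2}+O\Big(\frac{T^\eps X}{\Pi T}\Big)+o(1)\le\frac2z+o(1).
\]
By \eqref{zeroth}, both $\av1$ and $\av w$ are $1+o(1)$. We replace $w$ by $W$ in \eqref{weighted}, and then let $z\to\infty$ and $\theta\to1$. This gives $\av W=1+o(1)$, and
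\begin{equation}\label{gauss}
\sum_{j\in\mathcal B}h(t_j)\sim\frac{\sqrt\pi}{12}\Pi T,\qquad\sum_{\substack{j\in\mathcal B\\ L_j\ne0}}h(t_j)\ge\Big(\frac{49\kappa}{49+48\kappa}-o(1)\Big)\sum_{j\in\mathcal B}h(t_j).
\end{equation}

Finally, let $\Pi=T^\kappa$, and let $I=[U_1,U_2]\subset[T/2,2T]$ have length at least $T^{\kappa+\delta}$. Then
\[
\frac1{\sqrt\pi\,\Pi}\int_Ie^{-(t-U)^2/\Pi^2}dU=\one_I(t)+O\big(e^{-(t-U_1)^2/\Pi^2}+e^{-(t-U_2)^2/\Pi^2}\big).
\]
Integrate \eqref{gauss}, with $U$ in place of $T$, over $U\in I$. The endpoints contribute $O(\Pi T)=o(|I|T)$. So among the $j\in\mathcal B$ with $t_j\in I$, the proportion with $L_j\ne0$ is at least $49\kappa/(49+48\kappa)-o(1)$.

Theorem \ref{thm3} follows on letting $\kappa$ increase to the exponent of the given window. Theorem \ref{thm2} follows on splitting $[1,T]$ into dyadic intervals and letting $\kappa\to1$.

\end{document}
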